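\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bD}{\bar D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\BC}{\mathrm{BC}}

\begin{document}

\begin{center}
{\Large\bf ${\cal N}=1$ and ${\cal N}=2$ super sinh-Gordon models in the half line:\\[2mm]
Multi-soliton solutions and conserved charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the ${\cal N}=2$ super sinh-Gordon (SShG) model in the half line with a
three-parameter family of supersymmetric boundary conditions, which contains the two-parameter
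family of the ${\cal N}=1$ model as a reduction. The family is shown to be the B\"acklund image
of the Dirichlet condition. This yields a local conserved charge of every odd spin, exactly in
the bulk mass. It also yields solutions with any number of reflecting solitons and breathers,
exactly in all Grassmann parameters. The image of each soliton is fixed by an explicit linear
reflection law, with a $2\times2$ matrix in the fermionic sector. The known ${\cal N}=1$ phase
delay is recovered in the case of one reflection.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical integrable boundary problems go back to Sklyanin \cite{Sk}, and their treatment by
B\"acklund transformations to Habibullin \cite{Ha}, among others. For the sine- and sinh-Gordon
models the integrable boundary potentials form a two-parameter family \cite{GZ}. Saleur, Skorik
and Warner \cite{SSW} solved the reflection of a soliton by a method of images, and related the
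general boundary condition to the Dirichlet one by a B\"acklund transformation. The same relation
appears as the fusion of a defect with a Dirichlet boundary \cite{BS}. Bosonic solutions with any
number of solitons were later built by applying Darboux transformations in pairs \cite{ZCZ,Zh}.

The ${\cal N}=1$ extension was considered by Inami, Odake and Zhang \cite{IOZ}, and Nepomechie
\cite{Ne1} found that it also admits two boundary parameters. Aguirre, Gomes, Ymai and Zimerman
\cite{AGYZ} derived these conditions from the defect model. They analysed solutions with up to
three solitons, which describe one reflection or one breather, and left the ${\cal N}=2$ model as
an open problem.

For ${\cal N}=2$ less is known even about the boundary conditions. Following Warner \cite{Wa},
Nepomechie \cite{Ne2} proposed a three-parameter boundary action and checked a spin-3 charge to
first order in the bulk mass. Mattik \cite{Ma} established the spin-3 charge to all orders for a
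one-parameter family, and concluded that the other two parameters are excluded. We know of no
multi-soliton solutions for these boundary conditions.

In this paper we treat both models together and obtain the following results.
\begin{itemize}
\item All three ${\cal N}=2$ parameters survive at finite bulk mass, and there is a local
conserved charge of every odd spin (Theorem \ref{thm:charges}).
\item There are explicit solutions with any number $N$ of soliton--image pairs and independent
Grassmann parameters for each pair (Theorem \ref{thm:images}). The reflection law that they obey
is also necessary (Theorem \ref{thm:conv}).
\item A reduction gives the ${\cal N}=1$ solutions for every $N$; the three-soliton setting of
\cite{AGYZ} has $N=1$. In the sine-Gordon sector the solutions can be chosen smooth in the whole
half line.
\end{itemize}
The ideas of reducing to the Dirichlet problem and of pairing Darboux steps come from the bosonic
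works cited above. The bulk solutions are built by the standard Darboux--Crum method, whose
supersymmetric versions can be found in \cite{LM,SHS,Be}.

The paper is organized as follows. Section 2 reviews the model and its B\"acklund transformation.
Section 3 introduces the boundary conditions. Section 4 gives the bulk multi-soliton solutions,
and section 5 the conserved charges. Section 6 analyses the solutions in the half line.
Appendix A contains the proof of the Darboux formulas.

\section{Review of the ${\cal N}=2$ SShG model}

Fields take values in a finitely generated complex Grassmann algebra, and the numerical part of
an element is called its body. We use ${\cal N}=1$ superspace, with $z=x-t$, $\bar z=x+t$ and
\[
D=\pa_\theta-\theta\pa_z,\qquad \bD=\pa_{\bar\theta}+\bar\theta\pa_{\bar z},\qquad
D^2=-\pa_z,\qquad \bD^2=\pa_{\bar z}.
\]
The model \cite{KU} has two even superfields, which satisfy
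\begin{equation}\label{eom}
\bD D\Phi^\pm=\sinh\Phi^\mp .
\end{equation}
Let $\phi^\pm,\psi^\pm,\bpsi^\pm$ be the values of $\Phi^\pm,D\Phi^\pm,\bD\Phi^\pm$ at
$\theta=\bar\theta=0$. Then
\begin{equation}\label{comp}
\begin{gathered}
\pa_z\pa_{\bar z}\phi^\pm=\sinh\phi^\pm\cosh\phi^\mp+\bpsi^\mp\psi^\mp\sinh\phi^\mp,\\
\pa_{\bar z}\psi^\pm=\bpsi^\mp\cosh\phi^\mp,\qquad \pa_z\bpsi^\pm=\psi^\mp\cosh\phi^\mp .
\end{gathered}
\end{equation}
Write $\phi^\pm=u\pm v$. The bodies of $u$ and $v$ solve two sinh-Gordon equations, and the
physical real form has $u$ real and $v$ imaginary. The reduction $\Phi^+=\Phi^-$ is the
${\cal N}=1$ model in the normalization of \cite{AGYZ}.

The B\"acklund transformation of \cite{GYZ} involves two odd superfields $F^\pm$, with lowest
components $f^\pm$. Put $\delta^\pm=\tilde\Phi^\pm-\Phi^\pm$ and
$\Sigma^\pm=\tilde\Phi^\pm+\Phi^\pm$. In our notation it reads
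\begin{align}
D\Sigma^\pm&=2\s^{-1/2}F^\pm\cosh\tfrac{\delta^\mp}{2},&
\bD\delta^\pm&=2\s^{1/2}F^\mp\cosh\tfrac{\Sigma^\mp}{2},\label{bt1}\\
DF^\pm&=-\s^{-1/2}\sinh\tfrac{\delta^\pm}{2},&
\bD F^\pm&=\s^{1/2}\sinh\tfrac{\Sigma^\mp}{2}.\label{bt2}
\end{align}
We abbreviate this as $\Phi\xrightarrow{\s}\tilde\Phi$. Since $(F^\pm)^2=0$, cross
differentiation of \eqref{bt1} gives \eqref{eom} for $\Phi$ and $\tilde\Phi$, while \eqref{bt2}
gives
\begin{equation}\label{DDF}
D\bD F^\pm=-\bD DF^\pm=F^\mp\cosh\tfrac{\delta^\pm}{2}\cosh\tfrac{\Sigma^\mp}{2}.
\end{equation}
So for a given solution $\Phi$ the system is compatible, and $\tilde\phi^\pm,f^\pm$ may be
prescribed at one point. The inverse transformation is
\begin{equation}\label{inv}
\tilde\Phi\xrightarrow{-\s}\Phi,\qquad\text{with auxiliary fields } iF^\pm
\text{ and } \sqrt{-\s}=i\sqrt\s .
\end{equation}

\section{Half-line reduction}

\subsection{Three-parametric boundary SShG model}

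The half line is $x\le0$, and its boundary in superspace is $\cB=\{x=0,\ \theta=\bar\theta\}$.
The operator $\cD=D+\bD$ is tangent to $\cB$, and $\cD^2=\pa_t$. We also set $\nabla=D-\bD$, so
that $\cD\nabla=-\pa_x+2\bD D$. For constants $\s=e^{-\eta}$ and $k^\pm$ define
\[
E_\pm=\s^{-1/2}\sinh\frac{\Phi^\pm-k^\pm}{2},\qquad
J_\pm=\s^{1/2}\sinh\frac{\Phi^\pm+k^\pm}{2}.
\]
A prime on these functions denotes the derivative with respect to their argument. The boundary
condition $\BC(\s,k)$ requires, for odd superfields $F^\pm$ on $\cB$,
\begin{equation}\label{bc}
\nabla\Phi^\pm=4\,(F^\pm E_\mp'+F^\mp J_\mp'),\qquad \cD F^\pm=E_\pm+J_\mp .
\end{equation}
Applying $\cD$ and using $E_\pm J_\pm=\frac12(\cosh\Phi^\pm-\cosh k^\pm)$, we obtain the
equivalent component form at $x=0$:
\begin{equation}\label{bcc}
\begin{aligned}
\pa_x\phi^\pm&=-4(E_\pm E_\mp'+J_\pm J_\mp')+(f^\pm E_\mp+f^\mp J_\mp)(\psi^\mp+\bpsi^\mp),\\
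\psi^\pm-\bpsi^\pm&=4(f^\pm E_\mp'+f^\mp J_\mp'),\\
\pa_tf^\pm&=E_\pm'(\psi^\pm+\bpsi^\pm)+J_\mp'(\psi^\mp+\bpsi^\mp).
\end{aligned}
\end{equation}
For $\Phi^+=\Phi^-$, $F^+=F^-$ and $k^\pm=k$, these are exactly the two-parameter conditions of
\cite{AGYZ}, which are equivalent to those of \cite{Ne1}.

In general, \eqref{bcc} has the B-type supersymmetric form of \cite[secs.~2--3]{Ma}. The
functions $E_\pm,J_\pm$ factorize the superpotential, and the boundary potential is
$4(E_+E_-+J_+J_-)$. In \cite[eq.~(49)]{Ma} this potential is taken to be a single product of a
function of $\phi^+$ and a function of $\phi^-$, which forces $k^+=k^-\in\{0,i\pi\}$. However,
the linear equations (46)--(48) of that paper, from which the product form was inferred, also
admit sums of products such as ours. This is why we find two more parameters.

\subsection{Relation with the Dirichlet problem}

\begin{lemma}\label{lem:dir}
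Let $\Phi\xrightarrow{\s}\tilde\Phi$ with auxiliary fields $F$.
\begin{enumerate}
\item[(i)] If $\tilde\Phi^\pm=k^\pm$ on $\cB$, then $(\Phi,F)$ obeys $\BC(\s,k)$.
\item[(ii)] If $(\Phi,G)$ obeys $\BC(\s,k)$, and the lowest components of $(\tilde\Phi,F)$ and
$(k,G)$ agree at one boundary point, then $(\tilde\Phi,F)=(k,G)$ along $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the two equations in \eqref{bt1}, and the two in \eqref{bt2}, gives
\begin{equation}\label{bsys}
\begin{aligned}
\cD\tilde\Phi^\pm&=-\nabla\Phi^\pm+2\s^{-1/2}F^\pm\cosh\tfrac{\delta^\mp}{2}
+2\s^{1/2}F^\mp\cosh\tfrac{\Sigma^\mp}{2},\\
\cD F^\pm&=-\s^{-1/2}\sinh\tfrac{\delta^\pm}{2}+\s^{1/2}\sinh\tfrac{\Sigma^\mp}{2}.
\end{aligned}
\end{equation}
For given $\Phi$ this is a closed system on $\cB$, equivalent to ordinary differential equations
in $t$ for $\tilde\phi^\pm,f^\pm$. Condition \eqref{bc} says precisely that $(k,F)$ solves it.
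This proves (i), and (ii) follows from uniqueness.
\end{proof}

The second ingredient is a symmetry. The substitution
\[
\s^{1/2}\to\s^{-1/2},\qquad k^\pm\to-k^\pm,\qquad F^\pm\to F^\mp
\]
exchanges $E_\pm$ with $J_\pm$ and leaves \eqref{bc} unchanged. Suppose now that $\Phi=k$ on
$\cB$, and that $\Phi\xrightarrow{\la}\Phi'$ with auxiliary fields $F$. By \eqref{inv} and
Lemma \ref{lem:dir}, $\Phi'$ obeys $\BC(-\la,k)$, and hence also $\BC(-1/\la,-k)$. Therefore
\begin{equation}\label{pair}
\Phi''^{\pm}=-k^\pm,\qquad G^\pm=iF^\mp
\end{equation}
solves the system \eqref{bsys} of a second transformation $\Phi'\xrightarrow{-1/\la}\Phi''$. Here
$G$ denotes its auxiliary fields, and $\sqrt{-1/\la}=1/(i\sqrt\la)$. Thus, for every $\la$, a
suitable pair of transformations maps the Dirichlet problem with value $k$ to the one with value
$-k$.

\section{B\"acklund solutions}

\subsection{Linear problem}

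Given a solution $\Phi$, choose even superfields $\vp_m=\vp_{m+4}$, $m\in\mathbb Z$, with
\begin{equation}\label{vp}
\vp_0-\vp_3=\vp_1-\vp_2=\Phi^+,\qquad \vp_0-\vp_1=\vp_3-\vp_2=\Phi^- .
\end{equation}
We use the linear problem of the periodic super Toda lattice (cf.\ \cite{Ik}),
\begin{equation}\label{lin}
D\Psi_m=(D\vp_m)\Psi_m+\Psi_{m+1},\qquad \bD\Psi_m=c_m\Psi_{m-1},\qquad
c_m=\tfrac12(-1)^{m+1}e^{\vp_m-\vp_{m-1}} .
\end{equation}
It is compatible if and only if $\bD D\vp_m=-c_m-c_{m+1}$. The differences of these equations
are \eqref{eom}. What remains is a linear wave equation for the common additive part of the
$\vp_m$. We fix any local solution of it; this part enters \eqref{lin} as a multiple of the
identity and plays no further role.

For $\nu=1/(2\s)$, the solutions with $\Psi_{m+4}=\nu^2\Psi_m$ form a space of dimension $(2|2)$.
We call a $(1|1)$-dimensional subspace a \emph{plane} with parameter $\s$. Take $n$ planes whose
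parameters have distinct squares. Requiring that
\begin{equation}\label{T}
(T\Psi)_m=\Psi_{m+2n}+\sum_{r=0}^{2n-1}w_{m,r}\Psi_{m+r}
\end{equation}
vanish on all of them gives, for each $m$, a system of $2n$ linear equations for the $w_{m,r}$.
A point is \emph{regular} if these systems have invertible body there. In that case $w_{m,r}$ is
$4$-periodic in $m$ and has the parity of $r$, and $w_{m,0}$ is invertible.

\begin{proposition}\label{prop}
At regular points the following hold.

(a) $T$ maps solutions of \eqref{lin} to solutions of the same problem for
$\tilde\vp_m=\vp_m+\log w_{m,0}$, and
$\tilde\Phi^\pm=\Phi^\pm+\log(w_{0,0}/w_{\mp1,0})$ solves \eqref{eom}. Adding a plane composes
$T$ with the one-plane operator of its image.

(b) For $n=1$ write $(T\Psi)_m=\Psi_{m+2}+\alpha_m\Psi_{m+1}+p_m\Psi_m$, and put
$\delta_{u,v}=\frac12(\delta^+\pm\delta^-)$. Then
\begin{equation}\label{pa}
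\begin{aligned}
(p_0,p_1,p_2,p_3)&=-\nu\,(1+F^-F^+)\,(e^{\delta_u},e^{\delta_v},e^{-\delta_u},e^{-\delta_v}),\\
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)&=\s^{-1/2}
(-e^{\delta^+/2}F^-,\,-e^{-\delta^-/2}F^+,\,e^{-\delta^+/2}F^-,\,e^{\delta^-/2}F^+).
\end{aligned}
\end{equation}
The quantities $(\delta^\pm,F^\pm)$ are local coordinates on the space of planes. In these
coordinates, the equations that \eqref{lin} induces on planes are exactly
\eqref{bt1}--\eqref{bt2}.
\end{proposition}

The proof is given in appendix A. Formula \eqref{pa} fixes $\delta_u$ and $\delta_v$ modulo
$2\pi i$. Such shifts only change the sign of $F$ in \eqref{bt1}, \eqref{bt2} and \eqref{bc}.

\subsection{Multi-soliton solutions}

Start from the vacuum $\vp_m=0$. A \emph{datum} is a pair $(\s_j,Z_j)$, where
\[
Z_j=\begin{pmatrix}a_j&\s_j\epsilon_j^-\\ \frac12\epsilon_j^+&b_j\end{pmatrix},
\]
with $a_j,b_j$ even and $\epsilon_j^\pm$ odd. Put
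$\Gamma_j=(\s_j+\s_j^{-1})x+(\s_j-\s_j^{-1})t$ and $\nu_j=1/(2\s_j)$. The datum defines the plane
spanned by the two columns $X^{(j)}_m$ whose lowest components are
\begin{equation}\label{X}
\begin{pmatrix}X^{(j)}_{2l}\\ X^{(j)}_{2l+1}\end{pmatrix}
=\nu_j^{\,l}\,e^{-\Gamma_j/2}\left(1-(-1)^lZ_je^{\Gamma_j}\right).
\end{equation}
These components satisfy $\pa_zX_m=-X_{m+2}$ and $\pa_{\bar z}X_m=-\frac14X_{m-2}$, so they
extend uniquely to solutions of \eqref{lin}. The $n$-soliton solution is obtained by solving
$TX^{(j)}=0$ for $j=1,\dots,n$. With $q_m=w_{m,1}/w_{m,0}$, equations \eqref{A1} and \eqref{A2}
give
\begin{equation}\label{sol}
\begin{gathered}
e^{\phi^\pm}=\frac{w_{0,0}}{w_{\mp1,0}},\qquad
\psi^+=w_{3,2n-1}-w_{1,2n-1},\qquad \psi^-=w_{2,2n-1}-w_{0,2n-1},\\
\bpsi^+=\tfrac12(q_0-q_2),\qquad \bpsi^-=\tfrac12(q_1-q_3).
\end{gathered}
\end{equation}
These expressions are rational in the $\s_j$ and in the entries of $Z_je^{\Gamma_j}$. They do not
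depend on the order of the data. We need four further properties.

\medskip\noindent\textbf{(P1) Regularity.}
The body of the linear system splits into an $a$-block and a $b$-block. Let
\[
\Delta_\pm(a)=\det\left[\s_j^{-l}\big(1\pm(-1)^la_je^{\Gamma_j}\big)\right]_{0\le l<n,\ 1\le j\le n}.
\]
A point is regular if and only if $\Delta_\pm(a)$ and $\Delta_\pm(b)$ have nonzero bodies. The
bodies of $e^u$ and $e^v$ are those of $\Delta_+(a)/\Delta_-(a)$ and $\Delta_+(b)/\Delta_-(b)$.

\medskip\noindent\textbf{(P2) Adding a datum.}
By Proposition \ref{prop}, adding $(\s,Z)$ is a transformation $\Phi\xrightarrow{\s}\tilde\Phi$.
At a point regular for both solutions, the map $Z\mapsto(\tilde\phi^\pm,f^\pm)$ is a local change
of coordinates. Indeed, the kernel of the old operator $T$ is spanned by the old planes, whose
multipliers $\nu_j^2$ differ from $\nu^2$. So $T$ is invertible on the solutions with multiplier
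$\nu^2$, and part (b) applies to the image plane.

\medskip\noindent\textbf{(P3) Trivial data.}
The datum $(\s_i,0)$ corresponds to the operator $\Psi_{m+2}-\nu_i\Psi_m$, which preserves the
vacuum. Applying it to \eqref{X} shows that this datum can be deleted, provided every other $Z_j$
is multiplied by
\[
d(\s_j,\s_i)=\frac{\s_j+\s_i}{\s_j-\s_i}.
\]
Let hats denote multiplication by $\prod_{i\ne j}d(\s_j,\s_i)$. Solving the case $n=1$ to first
order, we find that the part of the solution linear in the data is
\begin{equation}\label{linear}
(u,\,v,\,\psi^\pm,\,\bpsi^\pm)=2\sum_j
(\hat a_j,\,\hat b_j,\,\hat\epsilon_j^\pm,\,\s_j\hat\epsilon_j^\mp)\,e^{\Gamma_j}+\cdots .
\end{equation}

\medskip\noindent\textbf{(P4) Reduction to ${\cal N}=1$.}
If $b_j=0$ and $\epsilon_j^+=\epsilon_j^-$ for all $j$, then $\Phi^+=\Phi^-$. To see this, expand
the solution in the exponentials $e^{\sum m_j\Gamma_j}$. For generic $\s_j$ we have
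$(\sum m_j\s_j)(\sum m_j/\s_j)\neq1$ whenever $\sum m_j\ge2$. Then \eqref{comp} determines all
terms from the linear ones, which are symmetric under $+\leftrightarrow-$. Rationality removes
the genericity assumption. By \eqref{bt1}, also $F^+=F^-$ in every step.

\section{Conserved charges}

A current is a pair $\cA=(A,\bar A)$ of odd superfields with $\bD A+D\bar A=0$. The densities
$\rho=-DA$ and $\bar\rho=\bD\bar A$ then satisfy
\[
\pa_t(\rho+\bar\rho)=\pa_x(\bar\rho-\rho),\qquad \bar\rho-\rho=\cD(A+\bar A).
\]
Suppose that $A+\bar A=\cD\Omega$ on $\cB$, and that the fields tend to the vacuum rapidly as
$x\to-\infty$. Then the lowest component of
\begin{equation}\label{I}
I=\int_{-\infty}^0(\rho+\bar\rho)\,dx-\Omega
\end{equation}
is conserved. By \eqref{DDF}, every B\"acklund transformation provides the current
\begin{equation}\label{cur}
\cA=(F^-DF^+,\,-F^+\bD F^-).
\end{equation}

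As usual, local currents come from expanding in the B\"acklund parameter $\la$. The two
$D$-equations in \eqref{bt1}--\eqref{bt2} have a unique formal solution with $\delta=O(\la)$ and
$F=O(\la^{1/2})$ as $\la\to0$. It is found recursively from
\[
\la^{-1/2}F^\pm=\frac{D\Sigma^\pm}{2\cosh(\delta^\mp/2)},\qquad
\sinh\frac{\delta^\pm}{2}=-\la\,D(\la^{-1/2}F^\pm),
\]
so its coefficients are local in $\Phi$. By compatibility, the residuals of the $\bD$-equations
obey the homogeneous linearization of this recursion, and hence vanish. Exchanging the roles of
$D$ and $\bD$ gives a unique formal solution with $\Sigma=O(\la^{-1})$ and $F=O(\la^{-1/2})$ as
$\la\to\infty$. We denote the corresponding currents \eqref{cur} by $\cA_0(\la;\Phi)$ and
$\cA_\infty(\la;\Phi)$.

Write $\simeq$ for equality up to $(D\Omega,\bD\Omega)$, where $\Omega$ is a power series in
$\la$ with coefficients local in the fields involved.

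\begin{lemma}\label{lem:inv}
If $\Phi\xrightarrow{\s}\tilde\Phi$, then
\[
\cA_0(\la;\tilde\Phi)\simeq\cA_0(\la;\Phi),\qquad
\cA_\infty(-1/\la;\tilde\Phi)\simeq\cA_\infty(-1/\la;\Phi).
\]
The second relation also holds when $\s=\la$ and $\tilde\Phi$ is the formal solution at $0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop}(b), each formal solution is a family of planes preserved by
\eqref{lin}. Use $(\Psi_0,\Psi_1)$ as coordinates in the plane, and eliminate $\Psi_2$ and
$\Psi_{-1}$ from \eqref{lin}. The two resulting $2\times2$ systems have supertraces
\[
D\Phi^-+\alpha_0=A-\tfrac12D\delta^-,\qquad
-c_0\alpha_3/p_3=\bar A-\tfrac12\bD\delta^-,
\]
by \eqref{pa}, \eqref{bt1} and \eqref{bt2}. Let $T$ be the operator of
$\Phi\xrightarrow{\s}\tilde\Phi$, and put $\tilde\Psi=T\Psi$. It maps our planes to invariant
planes for $\tilde\Phi$ by a $2\times2$ supermatrix $M$ with local entries. The supertraces
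therefore change by $D\log\operatorname{Ber}M$ and $\bD\log\operatorname{Ber}M$.

It remains to check that $M$ is invertible as a series, and that the image has the leading
behaviour which singles out the formal solution for $\tilde\Phi$. Below, a bare $O(\cdot)$
denotes a combination of $\Psi_m,\Psi_{m+1}$ with coefficients of that order.

At $0$ we have $\nu=1/(2\la)$, and the plane is characterized by $\Psi_{m+2}=\nu\Psi_m+O(1)$.
Hence, for some local $\xi_m$,
\[
\tilde\Psi_m=\nu\Psi_m+O(1),\quad
\tilde\Psi_{m+1}=\nu(\Psi_{m+1}+\xi_m\Psi_m)+O(1),\quad
\tilde\Psi_{m+2}=\nu^2\Psi_m+O(\nu).
\]
So $M/\nu$ is unitriangular at leading order, and $\tilde\Psi$ obeys the same characterization.

At $\infty$ we have $\nu=-\la/2$, and the plane is characterized by
\[
\Psi_{m+2}=\nu e^{\vp_{m+2}-\vp_m}\Psi_m+O(\nu)\Psi_{m+1}+O(\nu^2).
\]
If $\s=\la$, multiply $T$ by $\la$. In both cases $T$ then has bounded coefficients and an
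invertible lowest coefficient $t_m$, proportional to $e^{\tilde\vp_m-\vp_m}$. Hence
\begin{gather*}
\tilde\Psi_m=t_m\Psi_m+O(1)\Psi_{m+1}+O(\nu),\qquad
\tilde\Psi_{m+1}=t_{m+1}\Psi_{m+1}+O(\nu),\\
\tilde\Psi_{m+2}=\nu\,t_{m+2}e^{\vp_{m+2}-\vp_m}\Psi_m+O(\nu)\Psi_{m+1}+O(\nu^2).
\end{gather*}
So $M$ is triangular and invertible at leading order, and $\tilde\Psi$ obeys the characterization
with $\tilde\vp$ in place of $\vp$.
\end{proof}

\begin{theorem}\label{thm:charges}
Let $(\Phi,F)$ obey $\BC(\s,k)$, with $\s\neq0$ and $k^\pm$ arbitrary. Then the current
$\cA_0(\la;\Phi)-\cA_\infty(-1/\la;\Phi)$ satisfies $A+\bar A=\cD\Omega$ on $\cB$, where the
coefficients of $\Omega$ are local in $\Phi$ and $F$. For every $r\geq1$, the coefficient of
$\la^{2r-1}$ in \eqref{I} is a nontrivial conserved charge, which combines the bulk charges of
spins $\pm(2r-1)$.
\end{theorem}

\begin{proof}
Consider first a solution with $\Phi=k$ on $\cB$. Let $\Phi\xrightarrow{\la}\Phi'$ be the formal
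solution at $0$, and $\Phi'\xrightarrow{-1/\la}\Phi''$ the formal solution at $\infty$. The
boundary system \eqref{bsys} of the second step has only one formal solution with the required
leading behaviour: at each order its second line fixes $\Phi'+\Phi''$, and its first line then
fixes $G$. Since \eqref{pair} is such a solution, \eqref{pair} holds on $\cB$. Substituting in
\eqref{cur} and \eqref{bt2}, we find on $\cB$
\[
G^-DG^+-G^+\bD G^-
=-\la^{-1/2}F^-\sinh\tfrac{\Phi'^+-k^+}{2}-\la^{1/2}F^+\sinh\tfrac{\Phi'^++k^+}{2}
=F^-DF^+-F^+\bD F^- .
\]
Thus $\cA_0(\la;\Phi)$ and $\cA_\infty(-1/\la;\Phi')$ have the same $A+\bar A$ on $\cB$. By Lemma
\ref{lem:inv} we may replace $\Phi'$ by $\Phi$. This proves the first claim for the Dirichlet
condition.

Now let $(\Phi,F)$ obey $\BC(\s,k)$. Near any boundary point, Lemma \ref{lem:dir}(ii) provides
$\Phi\xrightarrow{\s}\tilde\Phi$ with $\tilde\Phi=k$ on $\cB$, and with auxiliary fields that
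restrict to $F$. Lemma \ref{lem:inv} transfers the claim from $\tilde\Phi$ to $\Phi$. All
derivatives of $\tilde\Phi$ and $F$ in $\Omega$ are eliminated by \eqref{bt1}--\eqref{bt2}, so
$\Omega$ is local in $\Phi$ and $F$.

Finally, to linear order the solution at $0$ is $F^\pm=\la^{1/2}(1-\la\pa_z)^{-1}D\Phi^\pm$. The
quadratic bosonic part of its density $\rho$ is therefore
$-\la\,\pa_z\phi^-(1-\la^2\pa_z^2)^{-1}\pa_z\phi^+$, up to a $z$-derivative. At order
$\la^{2r-1}$ this is equivalent to $(-1)^r\pa_z^r\phi^+\pa_z^r\phi^-$, the leading term of the
density of spin $2r-1$. In the same way, $-\cA_\infty(-1/\la)$ contributes
$(-1)^r\pa_{\bar z}^r\phi^+\pa_{\bar z}^r\phi^-$ to $\bar\rho$.
\end{proof}

By reduction, the theorem also applies to the two-parameter ${\cal N}=1$ model.

\section{Classical analysis of the solutions in the half line}

\subsection{Static solutions}

Write $k^\pm=k_u\pm k_v$, assume $\cosh\frac{k_u}{2}\cosh\frac{k_v}{2}\ne0$, and fix a sign
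$s=\pm1$. The single datum $(s,K)$, with
\[
K=\operatorname{diag}\big(\tanh\tfrac{k_u}{2},\ \tanh\tfrac{k_v}{2}\big),
\]
gives a static solution with $\Phi=k$ on $\cB$. Let $\s^2\ne1$ and add the datum $(-\s,0)$. By
\eqref{inv}, Lemma \ref{lem:dir} and (P3), the result obeys $\BC(\s,k)$. It has no fermions, and
\begin{equation}\label{ground}
u=2\operatorname{arctanh}\Big[\tanh\tfrac{k_u}{2}\,\big(\tanh\tfrac\eta2\big)^{s}e^{2sx}\Big],
\end{equation}
with the same formula for $v$ in terms of $k_v$.

\subsection{Method of images}

Let $\s_j=e^{\vt_j}$ and $\omega_j=2\sinh\vt_j$. We consider the $2N+2$ data
\begin{equation}\label{data}
\big(s,(-1)^NK\big),\qquad (\s_j,Z_j),\ \ (-1/\s_j,Z_j')\quad(j=1,\dots,N),\qquad (-\s,Z_*),
\end{equation}
whose parameters are assumed to have distinct squares. A soliton and its image have the same time
dependence $e^{\omega_jt}$. Let $\Phi$ be the solution \eqref{sol} built from all the data. Let
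$\Phi^D$ be the one without the last datum, and $\Phi^\circ$ the one built from the pairs alone.
By (P2) and \eqref{inv},
\begin{equation}\label{chain}
\Phi^\circ\xrightarrow{\ s\ }\Phi^D,\qquad \Phi\xrightarrow{\ \s\ }\Phi^D .
\end{equation}
We collect the odd parameters into the vectors
\[
\chi_j=\begin{pmatrix}\epsilon_j^++\s_j\epsilon_j^-\\ \epsilon_j^-+\s_j\epsilon_j^+\end{pmatrix},
\qquad
\chi_j'=\begin{pmatrix}\epsilon_j'^+-\s_j^{-1}\epsilon_j'^-\\
\epsilon_j'^--\s_j^{-1}\epsilon_j'^+\end{pmatrix},
\]
which determine them because $\s_j^2\neq1$. With $C_\pm=\cosh\frac{k^\pm}{2}$, define
\[
H=\begin{pmatrix}sC_+C_-&\sinh^2\frac{k^-}{2}\\[1mm] \sinh^2\frac{k^+}{2}&sC_+C_-\end{pmatrix}.
\]
Its eigenvalues are $s\cosh k_u$ and $s\cosh k_v$.

\begin{theorem}\label{thm:images}
Let $N\ge0$ and $Z_*$ be arbitrary. Suppose that every pair obeys the reflection law
\begin{equation}\label{law}
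\begin{aligned}
(s\cosh k_u-\cosh\vt_j)\,a_j'&=(s\cosh k_u+\cosh\vt_j)\,a_j,\\
(s\cosh k_v-\cosh\vt_j)\,b_j'&=(s\cosh k_v+\cosh\vt_j)\,b_j,\\
(H-\cosh\vt_j)\,\chi_j'&=(H+\cosh\vt_j)\,\chi_j .
\end{aligned}
\end{equation}
Then $\Phi^D=k$ on $\cB$. Moreover $\Phi$ obeys $\BC(\s,k)$, and $\Phi^\circ$ obeys $\BC(s,k)$,
with the boundary fermions given by the auxiliary fields of \eqref{chain}. These statements hold
to all orders in the Grassmann parameters, wherever the solutions involved are regular.
\end{theorem}

The statement about $\Phi^\circ$ covers the values $\s=\pm1$ excluded in \eqref{data}.

\begin{proof}
By Lemma \ref{lem:dir}(i) it suffices to show that $\Phi^D=k$ on $\cB$. In steps 1 and 2 we take
the $\s_j$ generic, in the following sense: the $\omega_j$ are linearly independent over
$\mathbb Q$, no $\cosh\vt_j$ is an eigenvalue of $H$, and the static solutions met below are
regular at $x=0$. We use the identity
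\begin{equation}\label{dd}
d(\mu,\s_j)\,d(\mu,-1/\s_j)=\frac{\mu-\mu^{-1}+\omega_j}{\mu-\mu^{-1}-\omega_j}.
\end{equation}

\emph{Step 1: a linear reflection law exists.} We add the pairs one at a time. Suppose that the
static datum and the first $j-1$ pairs give a solution with boundary value
$\ell=(-1)^{N-j+1}k$, where each $Z_i'$ is a linear function of the small matrix $Z_i$. For $j=1$
this is true by section 6.1.

Add $(\s_j,Z_j)$ and then $(-1/\s_j,Z_j')$, with auxiliary fields $F$ and $G$, and call the
result $\Phi''$. By \eqref{pair} and Lemma \ref{lem:dir}(ii), $\Phi''=-\ell$ on $\cB$ as soon as
\begin{equation}\label{four}
\phi''^\pm=-\ell^\pm,\qquad g^\pm=if^\mp
\end{equation}
hold at $t=0$, where $g^\pm$ are the lowest components of $G^\pm$. They do hold when all the
$Z_i$ and $Z_j'$ vanish. Indeed, by (P3) and \eqref{dd} with $\mu=s$, a trivial pair only
reverses the sign of the static amplitude. By (P2) and the implicit function theorem,
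\eqref{four} determines $Z_j'$ uniquely near the origin, as a function of $Z_1,\dots,Z_j$. This
function is analytic in the even entries, polynomial in the odd ones, and has complex
coefficients.

By Lemma \ref{lem:dir}(ii), \eqref{four} then holds at all small $t$. A time translation
multiplies $Z_i$ and $Z_i'$ by $e^{\omega_it}$ and fixes the static datum. Uniqueness therefore
gives
\[
Z_j'(e^{\omega_1t}Z_1,\dots,e^{\omega_jt}Z_j)=e^{\omega_jt}Z_j'(Z_1,\dots,Z_j).
\]
Since the $\omega_i$ are rationally independent, the only Taylor monomials compatible with this
identity are the entries of $Z_j$. So $Z_j'$ is a linear function of $Z_j$, which completes the
induction.

\emph{Step 2: the law is \eqref{law}.} Being linear, the law can be read off at first order in
the data. By \eqref{chain} and Lemma \ref{lem:dir}(i), $\Phi^\circ$ obeys $\BC(s,k)$, and it is a
small perturbation of the vacuum. Put $\chi=\psi+\bpsi$. Linearizing \eqref{bcc} gives
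\begin{gather}
\pa_xu=-2s\cosh k_u\;u,\qquad \pa_xv=-2s\cosh k_v\;v,\label{rob1}\\
\psi^\pm-\bpsi^\pm=2s^{-1/2}C_\mp(f^\pm+sf^\mp),\qquad
\pa_t(f^\pm+sf^\mp)=s^{-1/2}(C_\pm\chi^\pm+sC_\mp\chi^\mp).\nonumber
\end{gather}
The linearized bulk equations give $\pa_x\chi^\pm+\pa_t(\psi^\pm-\bpsi^\pm)=2\chi^\mp$.
Eliminating $f^\pm$, we obtain
\begin{equation}\label{rob2}
\pa_x\chi=-2H\chi\qquad\text{at } x=0 .
\end{equation}
Now use \eqref{linear}. By \eqref{dd}, each other pair contributes the same nonzero factor to
$\hat Z_j$ and $\hat Z_j'$. The two members of the $j$-th pair contribute the opposite factors
$\pm\tanh\vt_j$ to each other. So the part of $\chi$ with frequency $\omega_j$ is a nonzero
multiple of
\[
e^{\omega_jt}\left(\chi_j\,e^{2x\cosh\vt_j}-\chi_j'\,e^{-2x\cosh\vt_j}\right),
\]
and similarly for $u$ and $v$. Substituting in \eqref{rob1} and \eqref{rob2} gives \eqref{law}.

\emph{Step 3: general parameters.} Distinctness of the squares implies $\cosh\vt_j\neq0$. Hence
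the solutions of the last line of \eqref{law} are exactly
\[
\chi_j=(H-\cosh\vt_j)\xi_j,\qquad \chi_j'=(H+\cosh\vt_j)\xi_j,
\]
with $\xi_j$ arbitrary, and likewise for the first two lines. In this parametrization, the
Dirichlet condition for $\Phi^D$ is a set of rational identities in the $\s_j$ and in the free
amplitudes multiplied by $e^{\omega_jt}$. We have proved them for generic $\s_j$ and small
amplitudes, so they hold at all regular points.
\end{proof}

The parameter $\s$ does not appear in \eqref{law}; it enters only through the last datum. If
$Z_*\neq0$, that datum is an unpaired soliton, which the boundary emits or absorbs.

\subsection{Necessity of the reflection law}

\begin{theorem}\label{thm:conv}
Take the data \eqref{data} with arbitrary $Z_j,Z_j',Z_*$. Assume that
$\operatorname{Re}\omega_j>0$ for all $j$, that $\operatorname{Re}(\s^{-1}-\s)>0$, and that the
static solution \eqref{ground} is regular at $x=0$. If $\Phi$ obeys $\BC(\s,k)$ with boundary
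fermions $G$ whose lowest components tend to zero as $t\to-\infty$, then \eqref{law} holds for
every $j$.
\end{theorem}

\begin{proof}
As $t\to-\infty$, the solution $\Phi$ tends to \eqref{ground} near $x=0$. Both $(\Phi^D,F)$ from
\eqref{chain} and $(k,G)$ solve the system \eqref{bsys}, and the lowest components of both tend
to $(k,0)$.

The solutions of the limiting system near $(k,0)$ are obtained by adding a datum $(\s,Z)$ to
\eqref{ground}. They depend on time through $Ze^{(\s-1/\s)t}$, and $Z$ is a local coordinate by
(P2). So the linearization at $(k,0)$ is multiplication by $\s-1/\s$. The difference $y$ of our
two solutions therefore satisfies
\[
\dot y=\big(\s-1/\s+o(1)\big)y\qquad (t\to-\infty).
\]
Since $\operatorname{Re}(\s-1/\s)<0$, a nonzero $y$ would grow in this limit. Hence $y=0$, so
$\Phi^D=k$ on $\cB$, and $\Phi^\circ$ obeys $\BC(s,k)$.

Suppose that some pairs violate \eqref{law}. For large negative $t$, the residual of $\BC(s,k)$
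for $\Phi^\circ$ is a convergent power series in $Z_ie^{\omega_it}$ and $Z_i'e^{\omega_it}$. By
Theorem \ref{thm:images} it vanishes when the violating pairs are set to zero, so only terms
containing a violating pair contribute. Choose a violating $j$ with minimal
$\operatorname{Re}\omega_j$. The $\omega_i$ are distinct, so the coefficient of $e^{\omega_jt}$
comes only from the terms linear in $Z_j,Z_j'$. By step 2 above, its vanishing implies
\eqref{law} for this $j$, which is a contradiction.
\end{proof}

\subsection{The ${\cal N}=1$ model}

Take $k^\pm=k$, $b_j=b_j'=0$, $\epsilon_j^\pm=\epsilon_j$ and $\epsilon_j'^\pm=\epsilon_j'$. This
is consistent with \eqref{law}, because $(1,1)^T$ is then an eigenvector of $H$. Its eigenvalue
is $h_s$, where $h_+=\cosh k$ and $h_-=-1$. By (P4), Theorem \ref{thm:images} gives solutions of
the ${\cal N}=1$ boundary problem.

For $Z_*=0$ we delete the last datum by (P3). There remain $2N+1$ solitons, with parameters $s$,
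$e^{\vt_j}$ and $-e^{-\vt_j}$. In terms of the rescaled amplitudes the conditions are
\begin{equation}\label{N1}
\begin{aligned}
a_0&=(-1)^N\tanh\tfrac k2\,\big(\tanh\tfrac\eta2\big)^s,\\
a_j'&=\frac{\cosh\eta+\cosh\vt_j}{\cosh\eta-\cosh\vt_j}\;
\frac{s\cosh k+\cosh\vt_j}{s\cosh k-\cosh\vt_j}\;a_j,\\
\epsilon_j'&=e^{\vt_j}\coth\frac{\vt_j}{2}\;
\frac{\cosh\eta+\cosh\vt_j}{\cosh\eta-\cosh\vt_j}\;
\frac{h_s+\cosh\vt_j}{h_s-\cosh\vt_j}\;\epsilon_j ,
\end{aligned}
\end{equation}
where $a_0$ is the static amplitude. The $N$ even parameters $a_j$ and the $N$ odd parameters
$\epsilon_j$ are free.

For $N=1$ and $s=-1$, the quantities $a_0$ and $a_1'/a_1$ are the position parameter and the
phase delay factor of \cite[sec.~5.3]{AGYZ}, up to the inversion noted there. For
$\vt_j=i\zeta_j$ with real $\zeta_j$, \eqref{N1} gives multi-breathers with the $N$ frequencies
$2\sin\zeta_j$.

\subsection{Smooth solitons and breathers}

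By (P1), the Grassmann parameters create no singularities beyond those of the bosonic solution.
Moving real sinh-Gordon solitons are singular, but in the sine-Gordon sector singularities can be
avoided altogether.

Consider the physical real form, with $\s>0$, $k_u$ real and $k_v$ imaginary, and take $s=1$. Let
the bodies of $a_j,a_j',a_*$ vanish. Then the body of $u$ is \eqref{ground}, and the $a$-block is
regular on $x\le0$, both for $\Phi$ and for $\Phi^D$. In what follows $b$ stands for its body.
Let $b_*$ be imaginary, and take any combination of:
\begin{itemize}
\item kinks, with $\vt_j$ real and $b_j,b_j'$ imaginary;
\item moving breathers, formed by two pairs $i,j$ with $\vt_i=\bar\vt_j$, $b_i=-\bar b_j$ and
$b_i'=-\bar b_j'$;
\item boundary breathers, with $\vt_j=i\zeta_j$, $|\cos\zeta_j|>|\cosh k_v|$ and
$|b_j|^2=(\cos\zeta_j-\cosh k_v)/(\cos\zeta_j+\cosh k_v)$.
\end{itemize}
In the last case \eqref{law} gives $b_j'=-1/\bar b_j$. The replacement $(\mu,b)\to(-\mu,1/b)$ of
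a datum does not affect the zeros of $\Delta_\pm(b)$. After applying it to the images of the
boundary breathers, the list of parameters $\mu_i$ and amplitudes $b_i$ is invariant under
$(\mu,b)\to(\bar\mu,-\bar b)$.

Suppose that $\Delta_\pm(b)=0$ at a real point. Then some nonzero polynomial $P$ of degree less
than $n$ satisfies $P(1/\mu_i)=\mp b_ie^{\Gamma_i}P(-1/\mu_i)$ for all $i$. Let $\bar P$ have the
conjugate coefficients, and put
\[
Q(\xi)=P(\xi)\bar P(-\xi)+P(-\xi)\bar P(\xi).
\]
By the invariance above, $Q$ vanishes at the $2n$ points $\pm1/\mu_i$. Its degree is at most
$2n-2$, so $Q=0$. For imaginary $\xi$ we have $Q=|P(\xi)|^2+|P(-\xi)|^2$, and hence $P=0$, a
contradiction.

These solutions are therefore smooth for all $x\le0$ and all $t$, for any number of kinks and
breathers and any odd parameters obeying \eqref{law}. The same argument, applied to the
$a$-block with $k$ imaginary, gives smooth solutions of the ${\cal N}=1$ super sine-Gordon
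boundary problem.

\section{Conclusions}

We have identified a three-parameter family of ${\cal N}=2$ boundary conditions, and its
two-parameter ${\cal N}=1$ reduction, with the B\"acklund image of the Dirichlet condition. This
gives local conserved charges of all odd spins. It also extends the method of images to any
number of solitons and breathers, with a reflection law that is linear and independent of the
other solitons.

Some questions remain. Theorem \ref{thm:conv} fixes the static datum, so it does not classify all
solutions in the half line. We have not imposed reality conditions on the odd parameters, nor
computed the Poisson brackets of the charges. It would also be of interest to compare the matrix
in \eqref{law} with the classical limit of the quantum ${\cal N}=2$ reflection matrices
\cite{BK}.

\appendix
\section{Proof of Proposition \ref{prop}}

Regularity means that a combination of $\Psi_m,\dots,\Psi_{m+2n-1}$ which vanishes on all the
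planes has zero coefficients. We use this fact repeatedly.

\medskip\noindent\emph{Intertwining.}
Put $\gamma_m=D\vp_{m+2n}-w_{m,2n-1}-w_{m+1,2n-1}$. By \eqref{lin}, the expression
$D(T\Psi)_m-(T\Psi)_{m+1}-\gamma_m(T\Psi)_m$ is such a combination, so it is identically zero.
Its coefficient of $\Psi_m$ gives $\gamma_m=D\tilde\vp_m$, that is,
\begin{equation}\label{A1}
D(\tilde\vp_m-\vp_{m+2n})=-w_{m,2n-1}-w_{m+1,2n-1}.
\end{equation}
Similarly, put $\tilde c_m=c_mw_{m,0}/w_{m-1,0}$. In $\bD(T\Psi)_m-\tilde c_m(T\Psi)_{m-1}$ the
term $\Psi_{m-1}$ cancels, so this expression also vanishes. With $q_m=w_{m,1}/w_{m,0}$, its
coefficient of $\Psi_m$ gives
\begin{equation}\label{A2}
\bD\log w_{m,0}=c_{m+1}q_m+c_mq_{m-1}.
\end{equation}
Thus $T\Psi$ solves \eqref{lin} for $\tilde\vp$, and consequently
$\bD D\tilde\vp_m=-\tilde c_m-\tilde c_{m+1}$.

\medskip\noindent\emph{Factorization.}
Let $T'$ be the operator for one more plane. Choose $\alpha_m$ and $p_m$ to cancel the two
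highest remaining terms in
\[
(T'\Psi)_m-(T\Psi)_{m+2}-\alpha_m(T\Psi)_{m+1}-p_m(T\Psi)_m .
\]
The remainder vanishes on the first $n$ planes, so it is zero. In particular
$\alpha_m=w'_{m,2n+1}-w_{m+2,2n-1}$ and $p_m=w'_{m,0}/w_{m,0}$. Together with \eqref{pa}, this
gives the auxiliary fields of every step explicitly.

\medskip\noindent\emph{One plane.}
On the plane, $\Psi_{m+2}=-\alpha_m\Psi_{m+1}-p_m\Psi_m$. Iterating this and imposing
$\Psi_{m+4}=\nu^2\Psi_m$ gives
\[
\alpha_{m+2}(p_{m+1}-\alpha_{m+1}\alpha_m)=-p_{m+2}\alpha_m,\qquad
p_m(p_{m+2}-\alpha_{m+2}\alpha_{m+1})=\nu^2 .
\]
By the first relation $\alpha_{m+2}$ is a multiple of $\alpha_m$. So the cubic term drops out,
and $\alpha_{m+2}=-p_{m+2}\alpha_m/p_{m+1}$. The second relation, for $m=0$ and $m=1$, then gives
\[
p_0p_2=p_1p_3=\nu^2+p_0\alpha_2\alpha_1 .
\]
Hence $\tilde\vp$ again has the form \eqref{vp}, with $e^{\delta^\pm}=p_0/p_{\mp1}$, and
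$\tilde\Phi$ solves \eqref{eom}. By factorization and induction,
$w_{0,0}w_{2,0}=w_{1,0}w_{3,0}$ for every $n$. This holds first where the intermediate steps are
regular, and then in general because the identity is rational. This proves (a).

Define $F^\pm$ by the formulas for $\alpha_0$ and $\alpha_1$ in \eqref{pa}, choosing the branch
of $\delta_v$ so that $p_1$ and $-\nu e^{\delta_v}$ have the same body. The relations above give
$\alpha_2$, $\alpha_3$ and $p_0p_2=\nu^2(1+2F^-F^+)$, and hence all of \eqref{pa}. The quantities
$p_0,p_1,\alpha_0,\alpha_1$ express $\Psi_2,\Psi_3$ through $\Psi_0,\Psi_1$, so they are
coordinates on planes. By \eqref{pa}, so are $\delta^\pm,F^\pm$.

\medskip\noindent\emph{B\"acklund equations.}
Put $\beta_m=c_{m+1}\alpha_m/p_m$. By \eqref{pa},
\[
(\beta_0,\beta_1,\beta_2,\beta_3)=\s^{1/2}\big(e^{-\Sigma^-/2}F^-,\,-e^{-\Sigma^+/2}F^+,\,
-e^{\Sigma^-/2}F^-,\,e^{\Sigma^+/2}F^+\big).
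\]
Differences of \eqref{A1} and \eqref{A2} for $n=1$ read
\[
D\Sigma^+=\alpha_3-\alpha_1,\quad D\Sigma^-=\alpha_2-\alpha_0,\quad
\bD\delta^+=\beta_0-\beta_2,\quad \bD\delta^-=\beta_3-\beta_1 ,
\]
and these are \eqref{bt1}. Apply $\bD$ to the first equation in \eqref{bt1} and $D$ to the
second, and use \eqref{eom} for $\Phi$ and $\tilde\Phi$. After division by the hyperbolic
cosines, which are generically invertible, we obtain \eqref{bt2}.

Finally, consider the system induced by \eqref{lin} on planes and the system
\eqref{bt1}--\eqref{bt2}. Each expresses the $D$- and $\bD$-derivatives of $(\delta,F)$ as
analytic functions of $\delta,F,\Phi,D\Phi,\bD\Phi$. We have shown that these functions agree on
solutions of the first system, for generic values of the arguments. All the arguments can be
prescribed freely at a point, so the two systems coincide identically. In particular they have
the same formal solutions. This proves (b). \qed

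\begin{thebibliography}{99}
\bibitem{Sk} E.K. Sklyanin, Funct. Anal. Appl. 21 (1987) 164.
\bibitem{Ha} I.T. Habibullin, Math. Notes 49 (1991) 418.
\bibitem{GZ} S. Ghoshal and A.B. Zamolodchikov, Int. J. Mod. Phys. A9 (1994) 3841.
\bibitem{SSW} H. Saleur, S. Skorik and N.P. Warner, \emph{The boundary sine-Gordon theory:
classical and semi-classical analysis}, hep-th/9408004.
\bibitem{BS} Z. Bajnok and Zs. Simon, \emph{Solving topological defects via fusion},
arXiv:0712.4292.
\bibitem{ZCZ} C. Zhang, Q. Cheng and D.-J. Zhang, \emph{Soliton solutions of the sine-Gordon
equation on the half line}, Appl. Math. Lett. 86 (2018) 64.
\bibitem{Zh} C. Zhang, \emph{Dressing the boundary: on soliton solutions of the nonlinear
Schr\"odinger equation on the half-line}, arXiv:1809.00432.
\bibitem{IOZ} T. Inami, S. Odake and Y.-Z. Zhang, Phys. Lett. B359 (1995) 118, hep-th/9506157.
\bibitem{Ne1} R.I. Nepomechie, \emph{The boundary supersymmetric sine-Gordon model revisited},
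hep-th/0103029.
\bibitem{AGYZ} A.R. Aguirre, J.F. Gomes, L.H. Ymai and A.H. Zimerman, \emph{${\cal N}=1$ super
sinh-Gordon model in the half line: Breather solutions}, arXiv:1304.4582.
\bibitem{Wa} N.P. Warner, \emph{Supersymmetry in boundary integrable models}, hep-th/9506064.
\bibitem{Ne2} R.I. Nepomechie, \emph{The boundary $N=2$ supersymmetric sine-Gordon model},
hep-th/0106207.
\bibitem{Ma} T. Mattik, \emph{Integrability of the ${\cal N}=2$ boundary sine-Gordon model},
hep-th/0510099.
\bibitem{LM} Q.P. Liu and M. Ma\~nas, solv-int/9701005 and solv-int/9806005.
\bibitem{SHS} M. Siddiq, M. Hassan and U. Saleem, \emph{On Darboux transformation of the
supersymmetric sine-Gordon equation}, hep-th/0605094.
\bibitem{Be} S. Bertrand, \emph{On integrability aspects of the supersymmetric sine-Gordon
equation}, arXiv:1703.07925.
\bibitem{KU} K. Kobayashi and T. Uematsu, Phys. Lett. B264 (1991) 107.
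\bibitem{GYZ} J.F. Gomes, L.H. Ymai and A.H. Zimerman, \emph{Integrability of a classical $N=2$
super sinh-Gordon model with jump defects}, arXiv:0710.1391.
\bibitem{Ik} K. Ikeda, Lett. Math. Phys. 14 (1987) 321.
\bibitem{BK} P. Baseilhac and K. Koizumi, \emph{$N=2$ boundary supersymmetry in integrable models
and perturbed boundary conformal field theory}, hep-th/0304120.
\end{thebibliography}

\end{document}
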